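\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Fractional Yamabe flow]{A short proof of convergence for the fractional Yamabe flow on locally conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Daskalopoulos, Sire and V\'azquez (2017) states that the fractional Yamabe flow converges smoothly on closed locally conformally flat manifolds with positive Yamabe constant. We give a short proof, which needs no sign condition on the fractional curvature. The Harnack inequality is obtained at a maximum point of the quotient of the metric by its mirror image. Existence and all higher estimates follow from one energy inequality. No Hopf lemma and no parabolic regularity theory are used. The energy inequality also leads to global smooth solutions, in place of weak ones, on general conformal infinities.
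\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g_0)$ be a closed connected Riemannian manifold of dimension $n\ge2$. Hamilton's Yamabe flow
$$\partial_tg=-(R_g-r_g)g$$
deforms a metric conformally so as to bring its scalar curvature $R_g$ towards the mean value $r_g$. Ye \cite{Ye} proved its convergence on locally conformally flat manifolds by the method of moving planes. The scattering theory of Graham and Zworski \cite{GZ} provides conformally covariant operators $P^g_\gamma$ of order $2\gamma$, and hence fractional curvatures $Q^g_\gamma=P^g_\gamma(1)$, for which the same question can be asked. Throughout, $\gamma\in(0,1)$.

\subsection{The nonlocal flow}
Let $q^g_\gamma$ be the mean value of $Q^g_\gamma$ on $(M,g)$. The fractional Yamabe flow is
\begin{equation}\label{flow}
\partial_tg=-\kappa\,\big(Q^g_\gamma-q^g_\gamma\big)g,\qquad
\kappa=\frac{n-2\gamma}{2n}\,\mathrm{vol}_g(M)^{\frac{2\gamma-n}{n}} .
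\end{equation}
Jin and Xiong \cite{JX} introduced it and proved its convergence on the sphere. Daskalopoulos, Sire and V\'azquez \cite{DSV} then considered other manifolds.

\subsection{Results}
We prove both theorems of \cite{DSV}, in the following stronger form. The second is our main concern, and its proof does not use the first.

\begin{theorem}\label{general}
Let $(M,[g_0])$ be the conformal infinity of a Poincar\'e--Einstein manifold $(X^{n+1},g_+)$ with $\lambda_1(g_+)>\frac{n^2}{4}-\gamma^2$. For every smooth $g(0)\in[g_0]$, the flow \eqref{flow} has a unique smooth solution on $M\times[0,\infty)$.
\end{theorem}

\begin{theorem}\label{main}
Let $(M,[g_0])$ be locally conformally flat with positive Yamabe constant. For every smooth $g(0)\in[g_0]$, the flow \eqref{flow} has a unique smooth solution on $M\times[0,\infty)$. Moreover, there is a smooth metric $g_\infty$ with constant $Q^{g_\infty}_\gamma$ such that
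$$\lim_{t\to\infty}\|g(t)-g_\infty\|_{C^\ell}=0\qquad\text{for every }\ell .$$
\end{theorem}

Some comments are in order.

\noindent (i) The operator $P_\gamma$ depends on a filling of $M$. In Theorem \ref{main} the filling is the hyperbolic one, so that $P_\gamma$ lifts to $(-\Delta)^\gamma$ on the universal cover; see \eqref{lift}. This is the operator used in \cite[Section 4]{DSV} and in \cite{QR}. We make no claim about convergence for other fillings.

\noindent (ii) Both theorems of \cite{DSV} assume nonnegative fractional curvature, and the first produces mild and weak solutions; see Remark \ref{weak}. Its spectral hypothesis implies ours.

\noindent (iii) For general fillings, convergence has been studied through bubbling analysis by Chan, Sire and Sun \cite{CSS} and by An, Chan and Ho \cite{ACH}. Both papers assume a fractional positive mass conjecture, and both describe the smoothness of the flow as expected rather than proved.

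\subsection{The fast diffusion formulation and the method}
Put
$$a=\frac{n-2\gamma}{2},\qquad N=\frac{n+2\gamma}{n-2\gamma},\qquad P=P^{g_0}_\gamma,\qquad Q_0=P1 .$$
Integrals over $M$ and the $L^2$ product $\langle\cdot,\cdot\rangle$ refer to $g_0$. The metric $g=u^{2/a}g_0$ has volume $V=\int u^{N+1}$ and curvature $Q=u^{-N}Pu$. The flow preserves $V$, so $\kappa$ is constant. After a linear change of time, \eqref{flow} becomes $\partial_t\log u=q-Q$, that is,
\begin{equation}\label{eq}
u_t=F(u):=-u^{1-N}Pu+q(u)\,u,\qquad q(u)=\frac{\langle u,Pu\rangle}{\int u^{N+1}} .
\end{equation}
Since $P$ is self-adjoint,
\begin{equation}\label{decay}
\frac{dq}{dt}=\frac2V\int(q-Q)Q\,u^{N+1}=-\frac2V\int u^{N-1}u_t^2 .
\end{equation}

As in \cite{Ye,JX,DSV}, we bound $|\nabla\log u|$ by reflection. In \cite{DSV} this step rests on expansions at infinity and on the strong maximum principle and Hopf lemma for odd solutions from \cite[Section 2]{JX}. Quotients of the sphere are referred to \cite{JX}, and smoothness to the Euclidean regularity theory of \cite{VPQR}. We replace these ingredients by two lemmas.

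Lemma \ref{mirror} compares the metric with its image under an inversion by taking their \emph{quotient}. This is a continuous function on a compact ball. The singular set becomes its zero set, and it does not matter whether that set is empty. A computation at a maximum point gives a non-strict inequality, which is all we need.

Lemma \ref{energy} says that, on functions with a lower bound and a H\"older bound, the vector field $F$ points into all large Sobolev balls. This gives local existence, continuation and uniform $C^\ell$ bounds together.

Several ideas are borrowed. Chow and Gulliver \cite{ChG} obtained gradient bounds for parabolic equations from reflection and the weak maximum principle. The calculus of small spheres in the proof of Theorem \ref{gradient} comes from Li--Zhu \cite{LZ} and Li--Li \cite[Lemma A.2]{LL}, and Xiong \cite{X} has used moving spheres for a dual integral flow. Folding the singular integral across a hyperplane is as in \cite[Lemma 2.1]{JX}. The energy method is classical \cite[Chapter 15]{T}. The convergence argument is Simon's \cite{Si} (see also \cite{J} and \cite[Appendix A]{JX}), and we give it in full.

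Apart from textbook material, the proof of Theorem \ref{main} quotes two results: the embedding theorem of Schoen and Yau, which is already needed to define $P$, and the finite-dimensional \L ojasiewicz inequality.

\section{Conformal fractional Laplacians}

In both settings the operator has the following properties.
\begin{itemize}
\item[(P1)] $P$ is a real, self-adjoint, classical pseudodifferential operator with principal symbol $|\xi|^{2\gamma}$.
\item[(P2)] Off the diagonal, its Schwartz kernel is $-K(x,y)$ with $K>0$.
\end{itemize}

\subsection{Poincar\'e--Einstein manifolds}
This subsection is needed only for Theorem \ref{general}. Let $\rho$ be a defining function, geodesic for $g_0$ near $M$, and let $s=\frac n2+\gamma$. By hypothesis $\mathcal A=-\Delta_{g_+}-s(n-s)$ is positive definite. So it has a positive Green function $R(z,z')$ and obeys the weak maximum principle in $H^1$. The operator $P$ is a negative multiple of the scattering operator of $\mathcal A$. It satisfies (P1), and $K$ is a positive multiple of the boundary value of $\rho(z)^{-s}\rho(z')^{-s}R(z,z')$; see \cite{JS,GZ} and the summary in \cite[Section 4]{GQ}.

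To check (P2), note that $\psi=\rho^s+\rho^{s+1/2}$ belongs to $H^1$ and satisfies
$$\mathcal A\psi=-(\gamma+\tfrac14)\rho^{s+1/2}+O(\rho^{s+1})\le0$$
on a collar $\{\rho\le\varepsilon\}$. We have $R\ge c>0$ when both points lie in $\{\rho\ge\varepsilon\}$. Comparison on the collar, first in $z$ and then in $z'$, gives $R(z,z')\ge c\,\psi(z)\psi(z')$. Hence $K>0$.

\subsection{Locally conformally flat manifolds}
Let $M$ be as in Theorem \ref{main}. By Schoen and Yau \cite{SY}, its universal cover is conformal to a domain $\Omega\subset\Sn$, on which the deck group $\Gamma$ acts by M\"obius transformations. (If $n=2$, then $\Omega=\mathbb S^2$ by uniformization.) Let $\pi:\Omega\to M$ be the covering map and $\Lambda=\Sn\setminus\Omega$.

Given $g\in[g_0]$ and a stereographic coordinate $x$, write $\pi^*g=w^{2/a}|dx|^2$. The operator of the filling $\mathbb H^{n+1}/\Gamma$ is given by \cite[(2.5), (2.6)]{QR}
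\begin{equation}\label{lift}
(P^g_\gamma f)\circ\pi=w^{-N}(-\Delta)^\gamma\big(w\cdot f\circ\pi\big),
\end{equation}
where
$$(-\Delta)^\gamma v(x)=c_{n,\gamma}\,\mathrm{P.V.}\!\int_{\RR^n}\frac{v(x)-v(y)}{|x-y|^{n+2\gamma}}\,dy .$$
By the M\"obius covariance of $(-\Delta)^\gamma$, any stereographic coordinate may be used. We include a proof of the following standard facts.

\begin{lemma}\label{kleinian}
Write $\pi^*g_0=\omega^2g_{\Sn}$ and set $\omega=+\infty$ on $\Lambda$. Then $\omega:\Sn\to(0,+\infty]$ is continuous, and $\omega^a\in L^1(\Sn)$. In particular $\Lambda$ is a null set and the integral in \eqref{lift} converges. Moreover, $P$ satisfies {\rm(P1)} and {\rm(P2)}.
\end{lemma}

\begin{proof}
Let $\Gamma$ act on the unit ball of $\RR^{n+1}$. For $\phi\in\Gamma$ put $p_\phi=\phi^{-1}(0)$ and $\varepsilon_\phi=1-|p_\phi|^2$. Then
$$\frac{\omega(y)}{\omega(\phi y)}=|\phi'(y)|=\frac{\varepsilon_\phi}{|y-p_\phi|^2},\qquad y\in\Omega .$$
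As $\Gamma$ acts properly discontinuously on $\Omega$, the points $p_\phi$ accumulate only on $\Lambda$. So for a compact set $\Sigma\subset\Omega$ with $\pi(\Sigma)=M$, the function $\omega$ is comparable to $1/\varepsilon_\phi$ on $\phi\Sigma$, and $\varepsilon_\phi\to0$ as $\phi$ leaves finite sets. Thus the sublevel sets of $\omega$ are compact in $\Omega$, which proves continuity.

Integrability is clear if $n=2$. If $n\ge3$, lift a conformal metric of positive scalar curvature to $v^{4/(n-2)}|dx|^2$. Then $\Delta v<0$ in $\Omega$ and $v\to+\infty$ at $\Lambda$. So $v$, extended by $+\infty$, is superharmonic on $\RR^n$, and therefore lies in $L^p_{loc}$ for $p<\frac n{n-2}$. This gives $\omega^\beta\in L^1(\Sn)$ for $0<\beta<\frac n2$.

With $s=n-a$ and chordal distances, unfolding \eqref{lift} gives
$$K(\pi x,\pi y)=\frac{c_{n,\gamma}}{\omega(x)^s\omega(y)^s}\sum_{\phi\in\Gamma}\frac{|\phi'(y)|^s}{|x-\phi y|^{2s}} .$$
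This is positive, and replacing $\phi$ by $\phi^{-1}$ shows that it is symmetric. On a compact subset of $\Omega\times\Omega$ the derivatives of $\phi$ and $\log|\phi'|$ are bounded uniformly in $\phi$, and $|x-\phi y|\ge c$ with finitely many exceptions. Apart from these exceptions, the term of index $\phi$ is $O(\varepsilon_\phi^s)$ in each $C^\ell$ norm. For a small ball $B\subset\Omega$ we have
$$\sum_\phi\varepsilon_\phi^s\le C\sum_\phi\int_{\phi B}\omega^a\le C\int_{\Sn}\omega^a<\infty .$$
Hence $P$ differs locally from $w^{-N}(-\Delta)^\gamma w$ by a smooth symmetric kernel, and (P1) follows.
\end{proof}

\subsection{Consequences of (P1) and (P2)}
By (P1), $K\sim c_{n,\gamma}d(x,y)^{-n-2\gamma}$ at the diagonal. With (P2) this gives
\begin{equation}\label{kernel}
c\,d(x,y)^{-n-2\gamma}\le K(x,y)\le C\,d(x,y)^{-n-2\gamma}.
\end{equation}
For $\beta\in\{0,\gamma\}$ and $h>0$ we have
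\begin{equation}\label{sup}
\|Pf\|_\infty\le C\big(h^{\beta-2\gamma}\|f\|_{C^\beta}+h^{2-2\gamma}\|f\|_{C^2}\big).
\end{equation}
Indeed, in a chart the Littlewood--Paley pieces of $f$ satisfy $\|Pf_j\|_\infty\le C2^{2\gamma j}\|f_j\|_\infty$ \cite[VI.5.3]{St}. Bound $f_j$ by the $C^\beta$ norm if $2^jh\le1$, by the $C^2$ norm otherwise, and sum.

If $f$ is smooth, then
\begin{equation}\label{touch}
f(x)=0,\ df(x)=0\quad\Longrightarrow\quad Pf(x)=-\int K(x,y)f(y)\,dy,
\end{equation}
because by \eqref{sup} the part of $f$ cut off within distance $h$ of $x$ contributes $O(h^{2-2\gamma})$. Apply this to $(f_1-f_1(x))(f_2-f_2(x))$ and integrate in $x$. With $\delta f=f(x)-f(y)$ we get
\begin{equation}\label{form}
\langle f_1,Pf_2\rangle=\int Q_0f_1f_2+\frac12\iint K\,\delta f_1\,\delta f_2 .
\end{equation}

\section{Existence for general compact manifolds}

This section uses only (P1) and (P2).

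\smallskip
\noindent{\sc Function spaces.}
Let $\|f\|_\nu=\|(1-\Delta_{g_0})^{\nu/2}f\|_{L^2}$, with scalar product $\langle\cdot,\cdot\rangle_\nu$. For $0<\alpha\le1$ and $L>0$ put
$$\cB(\alpha,L)=\{u\in C^\infty(M):\ u\ge1/L,\ \|u\|_{C^{0,\alpha}}\le L\}.$$
We recall Moser's inequalities \cite[Chapter 13, \S3]{T}. If $D$ is a differential operator of order $k$, then
\begin{equation}\label{moser}
\|D(bf)-bDf\|_0\le C\big(\|\nabla b\|_\infty\|f\|_{k-1}+\|b\|_k\|f\|_\infty\big),
\end{equation}
and $\|u^{1-N}\|_k\le C(k,L)\|u\|_k$ when $1/L\le u\le L$.

\smallskip
\noindent{\sc The energy inequality.}

\begin{lemma}\label{energy}
Fix $\alpha$ and $L$. For every sufficiently large even $k$ there is $C_k$ such that
$$\langle u,F(u)\rangle_k<0\qquad\text{whenever }u\in\cB(\alpha,L)\text{ and }\|u\|_k\ge C_k .$$
\end{lemma}

\begin{proof}
We measure the frequency of $u$ in two ways:
$$\lambda=\|u\|_{k+\gamma}^{1/(k+\gamma)},\qquad \mu=\|u\|_{C^2}^{1/2}\ge L^{-1/2}.$$
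We may assume $\lambda\ge1$. Since $u$ is bounded, interpolation and \eqref{sup} give
$$\|u\|_\nu\le C\lambda^\nu\quad(0\le\nu\le k+\gamma),\qquad
\|\nabla u\|_\infty\le C\mu,\qquad \|Pu\|_\infty\le C\mu^{2\gamma}.$$
In particular $|q(u)|\le C\mu^{2\gamma}$. Let $D=(1-\Delta_{g_0})^{k/2}$, $U=Du$ and $b=u^{1-N}$. Then
$$DF(u)=-bPU-b[D,P]u-[D,b]Pu+qU .$$
The commutator $[D,P]$ has order $k+2\gamma-1<k+\gamma$. By this and \eqref{moser}, the last three terms have $L^2$ norm at most $C(\mu\lambda^{k+2\gamma-1}+\mu^{2\gamma}\lambda^k)$.

For the first term we use \eqref{form}, together with
$$\delta(bU)\,\delta U=b(x)(\delta U)^2+U(y)\,\delta b\,\delta U\ge c(\delta U)^2-CU(y)^2(\delta b)^2 .$$
By \eqref{kernel}, $\|U\|_0^2+\iint K(\delta U)^2$ is comparable to $\|U\|_\gamma^2=\lambda^{2k+2\gamma}$. Also $\int K(\delta b)^2dx\le C\mu^{2\gamma}$, because $|\delta b|\le C\min\{1,\mu\,d(x,y)\}$. Thus
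$$\langle bU,PU\rangle\ge c\lambda^{2k+2\gamma}-C\mu^{2\gamma}\lambda^{2k},$$
and altogether
\begin{equation}\label{ratio}
\langle u,F(u)\rangle_k\le\lambda^{2k+2\gamma}\Big(-c+C\,\frac\mu\lambda+C\Big(\frac\mu\lambda\Big)^{2\gamma}\Big).
\end{equation}

It remains to see that the H\"older bound makes $\mu/\lambda$ small. Splitting $u$ in charts at frequency $1/h\ge1$ gives
$$\mu^2\le C\big(h^{\alpha-2}\|u\|_{C^{0,\alpha}}+h^{k-2-n/2}\|u\|_k\big).$$
Take $h=\lambda^{-1-\alpha/2}$. The first term is at most $C\lambda^{2-\alpha^2/2}$, and the second is bounded once $(1+\frac\alpha2)(k-2-\frac n2)\ge k$. So $\mu/\lambda\le C\lambda^{-\alpha^2/4}$, and the right side of \eqref{ratio} is negative for large $\lambda$. Since $\lambda^{k+\gamma}\ge\|u\|_k$, the lemma follows.
\end{proof}

\noindent{\sc Galerkin scheme.}

\begin{theorem}\label{local}
For each smooth $u_0>0$, equation \eqref{eq} has a unique smooth positive solution with $u(0)=u_0$ on a maximal interval $[0,T)$. If $u(t)$ stays in one set $\cB(\alpha,L)$ for all $t<T$, then $T=\infty$ and $\sup_t\|u(t)\|_k<\infty$ for every $k$.
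\end{theorem}

\begin{proof}
Let $\Pi_j$ be the projection onto the first $j$ eigenfunctions of $\Delta_{g_0}$. In its range, solve the ordinary differential equation $u_j'=\Pi_jF(u_j)$ with $u_j(0)=\Pi_ju_0$. Choose $L$ with $u_0\in\cB(1,L/2)$, and take $j$ large. We have $\frac{d}{dt}\|u_j\|_k^2=2\langle u_j,F(u_j)\rangle_k$. So, as long as $u_j\in\cB(1,L)$, Lemma \ref{energy} gives
\begin{equation}\label{bounds}
\|u_j(t)\|_k\le\max\{C_k,\|u_0\|_k\}\qquad\text{for all large even }k .
\end{equation}
This bounds $u_j'$ in every Sobolev norm. Hence $u_j$ remains in $\cB(1,L)$ for a positive time independent of $j$. By Arzel\`a--Ascoli, a subsequence converges on that interval, uniformly in every $H^k$, to a solution. The equation shows that it is smooth in $t$ as well.

If $u$ and $v$ are two solutions, $z=u-v$ satisfies $u^{N-1}z_t=-Pz+f$ with $\|f\|_0\le C\|z\|_0$ on compact time intervals. By \eqref{form}, $\frac d{dt}\int u^{N-1}z^2\le C\int z^2$, and uniqueness follows from Gronwall's lemma.

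Finally, if $u(t)\in\cB(\alpha,L)$ for all $t<T$, Lemma \ref{energy} gives \eqref{bounds} for $u$ itself. Were $T$ finite, $u(t)$ would converge smoothly to a positive function as $t\to T$, and the solution could be continued.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
This subsection is not used in Section \ref{global}. Suppose that $T<\infty$. We contradict Theorem \ref{local} by showing that $u$ stays in some $\cB(\alpha,L)$. Constants may depend on $T$. Note that $q$ is bounded: it decreases, and $Vq\ge\int Q_0u^2\ge-C$ by \eqref{form} and H\"older's inequality.

\smallskip
\noindent{\sc Upper and lower bounds.}
At a spatial extremum $x$, \eqref{touch} gives
$$Pu(x)=Q_0(x)u(x)+\int K(x,y)\big(u(x)-u(y)\big)\,dy .$$
At a maximum with $u(x)\ge1$ this yields $u_t\le Cu$, so $u\le C$. Then $\int u\ge V/\max u^N\ge c$. Since $K\ge c$, at a minimum we get $Pu(x)\le Cu(x)-c$, so that $u_t(x)>0$ if $u(x)$ is small. Thus $c\le u\le C$.

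\smallskip
\noindent{\sc H\"older bound.}
We double the variables, in the manner of \cite{IL,KNV}; estimates of this type for nonlocal equations are proved differently in \cite{Sil}. Embed $M$ in a Euclidean space, and let $0<\alpha\le\gamma/2$. The quotient $(u(x,t)-u(y,t))/|x-y|^\alpha$ extends continuously by $0$ to the diagonal. Let $L$ exceed its maximum at $t=0$, and suppose that it reaches $L$ for the first time at $(x,y,t)$. Then $u_t(x)\ge u_t(y)$. Put
$$r=|x-y|,\qquad A=Lr^\alpha=u(x)-u(y),\qquad \Phi(\tau)=\Big(\frac{1+\tau^2}{2}\Big)^\alpha-1,$$
and $\varphi_p(z)=\Phi(|z-p|/r)$ for $p\in\{x,y\}$. Since $\Phi(1)=0$ and $\Phi(\tau)\ge\max\{\tau^\alpha-1,-\frac13\}$, the smooth functions
$$f_1=u(x)-u+A\varphi_y,\qquad f_2=u-u(y)+A\varphi_x$$
are nonnegative, vanish at $x$ and at $y$ respectively, and satisfy $f_1+f_2\ge A/3$.

The constants below do not depend on $\alpha$, $L$ or $r$. We have $0\le\Phi'\le2\alpha\min\{\tau,\tau^{\gamma-1}\}$ and $|\Phi''|\le C\alpha$, and $\varphi_p$ has a zero on $M$. Hence $\|\varphi_p\|_{C^\gamma}\le C\alpha r^{-\gamma}$ and $\|\varphi_p\|_{C^2}\le C\alpha r^{-2}$. By \eqref{sup} with $h=r$, $|P\varphi_p|\le C\alpha r^{-2\gamma}$. Now \eqref{touch} gives
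\begin{align*}
Pu(x)&\ge\int K(x,z)f_1(z)\,dz-C\alpha Ar^{-2\gamma}-C,\\
-Pu(y)&\ge\int K(y,z)f_2(z)\,dz-C\alpha Ar^{-2\gamma}-C.
\end{align*}
Both kernels are at least $cr^{-n-2\gamma}$ on $\{|z-x|\le r\}$, a set of measure at least $cr^n$. Since $c\le u^{1-N}\le C$, equation \eqref{eq} yields
$$0\ge u_t(y)-u_t(x)\ge(c-C\alpha)Lr^{\alpha-2\gamma}-C .$$
As $r$ is bounded and $\alpha<2\gamma$, this is impossible if we choose first $\alpha$ small and then $L$ large. So $u(t)$ is bounded in $C^{0,\alpha}$. \qed

\begin{remark}\label{weak}
In \cite{DSV}, mild and weak solutions are defined through the equation $\partial_\tau v^N=-Pv$. One obtains it from \eqref{eq} by setting $v=e^{-\int_0^tq}u$ and $d\tau=Ne^{(1-N)\int_0^tq}\,dt$. A smooth solution is weak, by integration by parts. It is also mild, since its values on a time grid of mesh $h$ solve the implicit Euler scheme with residual $O(h)$.
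\end{remark}

\section{Global bounds and proof of Theorem \ref{main}}\label{global}

Let $M$ be as in Theorem \ref{main}, and let $u$ be the solution on $[0,T)$ given by Theorem \ref{local}. The geometry enters through the following estimate.

\begin{theorem}\label{gradient}
There is $C$ such that $|\nabla\log u|\le C$ on $M\times[0,T)$.
\end{theorem}

It rests on a comparison lemma. Write $\tilde g=\pi^*g(t)$, regarded as $+\infty$ on $\Lambda$, and denote the lifted curvature again by $Q$.

\begin{lemma}\label{mirror}
Let $B\subset\Sn$ be a round ball with $\overline B\subset\Omega$, and let $\sigma$ be the inversion in $\partial B$. If $\tilde g\le\sigma^*\tilde g$ in $B$ at $t=0$, then the same holds for all $t<T$.
\end{lemma}

\begin{proof}
Fix $T'<T$ and put $\zeta=(\tilde g/\sigma^*\tilde g)^{a/2}$. By Lemma \ref{kleinian}, $\zeta$ is continuous on $\overline B\times[0,T']$. It equals $1$ on $\partial B$ and $0$ on $\sigma\Lambda$. Off $\sigma\Lambda$ it is smooth and positive, and
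$$\partial_t\log\zeta(x)=Q(\sigma x)-Q(x).$$

Suppose that $\zeta(\cdot,t)$ has maximum $m>1$, attained at $x\in B$. Project stereographically from a point of $\partial B$. Then $B$ is a half-space, $\sigma$ is a Euclidean reflection, and $\zeta=w/(w\circ\sigma)$, where $\tilde g=w^{2/a}|dx|^2$. The function $f=m\,w\circ\sigma-w$ satisfies
$$f(x)=0,\qquad f\ge0\ \text{ in }B,\qquad f+f\circ\sigma=(m-1)(w+w\circ\sigma)\ge0\ \text{ a.e.}$$
Since $|x-y|\le|x-\sigma y|$ for $y\in B$,
$$\int_{\RR^n}\frac{f(y)\,dy}{|x-y|^{n+2\gamma}}\ge\int_B\frac{f(y)+f(\sigma y)}{|x-\sigma y|^{n+2\gamma}}\,dy\ge0 .$$
Thus $(-\Delta)^\gamma f(x)\le0$. As $(-\Delta)^\gamma w=Qw^N$ and $w(x)=m\,w(\sigma x)$, this says that $Q(x)\ge m^{1-N}Q(\sigma x)$. Therefore
\begin{equation}\label{maxpoint}
\partial_t\log\zeta(x)\le(1-m^{1-N})\,Q(\sigma x)\le A\log\zeta(x),
\end{equation}
where $A=(N-1)\max_{M\times[0,T']}|Q|$.

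If $\zeta>1$ somewhere, then $e^{-(A+1)t}\log\zeta$ attains a positive maximum on $\overline B\times[0,T']$, at a positive time. At that point $\partial_t\log\zeta\ge(A+1)\log\zeta$, contrary to \eqref{maxpoint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gradient}]
Given a point of $\Omega$, choose a stereographic coordinate centred there in which $\overline{B_3(0)}\subset\Omega$, and write $\tilde g=w^{2/a}|dx|^2$. Since $M$ is compact, it suffices to bound $|\nabla\log w|$ on $B_1(0)\times[0,T)$.

For $|p|\le2$ and a unit vector $e$, put $\psi(\tau)=\tau^aw(p+\tau e,t)$. The inversion in $\partial B_r(p)$ sends $\tau$ to $r^2/\tau$ and preserves the metric $|x-p|^{-2}|dx|^2$. So the inequality of Lemma \ref{mirror} for $B_r(p)$ reads
\begin{equation}\label{ray}
\psi(\tau)\le\psi(r^2/\tau)\qquad\text{for }0<\tau\le r\text{ and all }e .
\end{equation}

We check this at $t=0$. Choose $\delta\in(0,1]$ with $\delta|\nabla\log w(\cdot,0)|\le a$ on $B_3(0)$, and let $r\le\delta$. Then $\psi$ is nondecreasing on $(0,\delta]$, which settles the case $r^2/\tau\le\delta$. In the other case we use the bound $w(x,0)\ge c(1+|x|)^{-2a}$, which holds because $\omega$ has a positive minimum. It gives
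$$\psi(r^2/\tau)\ge c\,r^{-2a}\tau^a,\qquad\text{whereas}\qquad\psi(\tau)\le C\tau^a,$$
with constants independent of $r$, $p$ and $e$. So one small $r$ works for all $p$ and $e$.

By Lemma \ref{mirror}, \eqref{ray} holds with this $r$ for all $t<T$. Equality holds at $\tau=r$, so $\psi'(r)\ge0$, that is,
$$\partial_e\log w(p+re,t)\ge-a/r .$$
For $|x|\le1$ take $p=x-re$. As $e$ is arbitrary, $|\nabla\log w(x,t)|\le a/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{gradient} gives the Harnack inequality $\max u\le C\min u$. Since the volume is constant, $u(t)$ stays in some $\cB(1,L)$. By Theorem \ref{local}, $T=\infty$ and $u(t)$ is bounded in every $H^k$. By \eqref{decay}, $q$ decreases to a limit $q_\infty$ and $\int_0^\infty\|u_t\|_0^2\,dt<\infty$. Hence, along some sequence $t_j\to\infty$, $u(t_j)$ converges smoothly to a positive solution of
$$Pu_\infty=q_\infty u_\infty^N .$$
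The metric $g_\infty=u_\infty^{2/a}g_0$ has constant curvature $q_\infty$. By interpolation, it remains to show that $u(t)\to u_\infty$ in $L^2$.

\smallskip
\noindent{\sc The \L ojasiewicz--Simon inequality.}
Consider the following functional and its $L^2$ gradient:
$$J(v)=\frac12\langle v,Pv\rangle-\frac{q_\infty}{N+1}\int v^{N+1},\qquad G(v)=Pv-q_\infty v^N .$$
Fix $k>n/2$. We claim that for some $\theta\in(0,\frac12]$ and all $v$ near $u_\infty$ in $H^{k+2\gamma}$,
\begin{equation}\label{LS}
|J(v)-J(u_\infty)|^{1-\theta}\le C\|G(v)\|_0 .
\end{equation}
Since $H^k$ is an algebra and $u_\infty>0$, both $J$ and $G:H^{k+2\gamma}\to H^k$ are analytic near $u_\infty$. The operator $G'(u_\infty)$ is elliptic and self-adjoint. Let $\Pi$ be the $L^2$ projection onto its finite-dimensional kernel $Z$. Then $G'(u_\infty)+\Pi:H^{\nu+2\gamma}\to H^\nu$ is invertible for every $\nu$. So $G+\Pi$ has an analytic local inverse $\Psi$ with $\Psi(\Pi u_\infty)=u_\infty$. Put $\bar v=\Psi(\Pi v)$. Then
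$$G(\bar v)=\Pi(v-\bar v),\qquad G(v)=\big(G'(u_\infty)+\Pi+\eta\big)(v-\bar v),$$
where, by the mean value theorem, $\eta$ is a function with small supremum norm. It follows that $\|v-\bar v\|_0+\|G(\bar v)\|_0\le C\|G(v)\|_0$. The trapezoidal rule is exact for the quadratic part of $J$, so
$$|J(v)-J(\bar v)|\le\tfrac12\big|\langle G(v)+G(\bar v),v-\bar v\rangle\big|+C\|v-\bar v\|_0^2\le C\|G(v)\|_0^2 .$$
\L ojasiewicz's inequality \cite{L} states that a real analytic function $f$ of finitely many variables satisfies $|f(z)-f(z_0)|^{1-\theta}\le C|\nabla f(z)|$ near $z_0$, for some $\theta\in(0,\frac12]$. Applied to $J\circ\Psi$ on $Z$, it gives $|J(\bar v)-J(u_\infty)|^{1-\theta}\le C\|G(\bar v)\|_0$. This proves \eqref{LS}.

\smallskip
\noindent{\sc Convergence.}
Let $E(t)=q(u(t))-q_\infty\ge0$. If $E$ vanishes at some time, then $u$ is stationary from that time on, by \eqref{decay}. So assume $E>0$. Along the flow,
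$$J(u)-J(u_\infty)=\tfrac12VE,\qquad G(u)=Eu^N-u^{N-1}u_t .$$
By interpolation, there is $\varepsilon>0$ such that \eqref{LS} applies to $u(t)$ whenever $\|u(t)-u_\infty\|_0\le\varepsilon$. It then gives $E^{1-\theta}\le C\|u_t\|_0+CE$, and for large $t$ the last term can be absorbed. Together with \eqref{decay},
$$-\frac{d}{dt}E^\theta\ge c\,E^{\theta-1}\|u_t\|_0^2\ge c\,\|u_t\|_0 .$$
Hence, for large $j$ and $t\ge t_j$,
$$\|u(t)-u_\infty\|_0\le\|u(t_j)-u_\infty\|_0+CE(t_j)^\theta$$
as long as the left side has not exceeded $\varepsilon$. The right side tends to $0$ as $j\to\infty$. So for large $j$ the inequality holds for all $t\ge t_j$, and $u(t)\to u_\infty$ in $L^2$.
\end{proof}

\end{document}
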